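\documentclass[a4paper,11pt,leqno]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\def\RR{{\bf R}}
\newcommand{\br}[1]{\left\langle #1 \right\rangle}

\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title{On tight and cyclically tight extensions of directed metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An extension of a directed metric is tight if its distances cannot be lowered,
and cyclically tight if the lengths of its cycles cannot be lowered.
Hirai and Koichi characterized these extensions by isometric embeddings
into the directed tight span and into a fiber of the tropical polytope, respectively.
This paper gives a short, self-contained proof of their theorem.
The retractions and balanced sections of the original proof are replaced
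by a comparison of the given extension with an explicit competitor.
We also derive their directed tree metric theorem
directly from the four point condition.
\end{abstract}

\section{Introduction}

A metric $d$ on a set $V$ is an {\em extension} of a metric $\mu$ on $S \subseteq V$
if the two agree on $S$. It is {\em tight} if it is pointwise minimal
among the extensions on $V$.
By the work of Isbell~\cite{Isbell} and Dress~\cite{Dress},
a single space, the {\em tight span}, contains all tight extensions of $\mu$.
Hirai and Koichi~\cite{HK} showed that this result splits in two
when the symmetry of the metrics is dropped.
Tight extensions embed into the {\em directed tight span} $T_\mu$.
{\em Cyclically tight} extensions, which are minimal with respect to the lengths of cycles,
embed as {\em balanced} subsets of a set $Q^+_\mu$ lying over
the {\em tropical polytope} of Develin and Sturmfels~\cite{DS}.
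In each case the embedding characterizes the class.
These facts describe the dual solutions of multiflow problems
in general and in Eulerian directed networks~\cite{HK,HK2}.

The proof in \cite{HK} rests on three retraction lemmas.
The first adapts a nonexpansive retraction of Dress.
The second composes exponentially many piecewise linear maps
to retract $T_\mu$ onto $Q^+_\mu$, and follows the length of a cycle by a perturbation argument.
The third does the same for the retraction onto a balanced section,
whose existence is shown by Zorn's lemma and Helly's theorem.
The space $T_\mu$ has also been studied as an injective hull~\cite{KKO,AHK}
and as an Isbell completion~\cite{Willerton}, again with the help of retractions.
For cyclically tight extensions we know of no proof other than the original one.

The goal of this paper is to prove the embedding theorem with none of these tools.
We start from the following question:
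\begin{itemize}
\item {\em If an extension $d$ is not (cyclically) tight,
can a better one simply be written down?}
\end{itemize}
It can. The function
\[
d^c(x,y) = \max_{s \in S}\, \{ d(s,y) - d(s,x) \}
\]
is at most $d$, and has all properties of an extension except nonnegativity.
Truncating it at zero gives a competitor for tightness.
Adding a potential difference instead gives a competitor for cyclic tightness.
The equations saying that $d$ is no worse than these competitors and their mirror images
turn out to be the defining equations of the required embedding.

In Section~\ref{sec:tightspans}, we carry this out for both classes at once
(Theorem~\ref{thm:extension}). That section uses no outside result.
Along the way we find that
{\em an extension is cyclically tight if and only if every ordered pair of points
lies on a shortest path between two points of $S$}.
The analogous criterion for tight extensions is due to Dress~\cite{Dress};
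see \cite{AHK} for the directed case.
Lemma~\ref{lem:basic} is known.
The comparison of $d$ with the distance between the vectors $d_x$ and $d_y$ defined below
appears in \cite{HK}; our point is to use its two halves separately, and with their signs.
Removing negative lengths by a potential is the reweighting device
of Edmonds and Karp~\cite{EK} and Johnson~\cite{Johnson}.
Our particular potential matches, up to transposition,
the balanced section chosen in \cite[Section 3]{HK}.

In Section~\ref{sec:tree}, which is independent of Section~\ref{sec:tightspans},
we give a direct proof of the application highlighted in \cite{HK},
the directed tree metric theorem (Theorem~\ref{thm:tree}).

\paragraph{Notation.}
We write $\RR_+$ for the nonnegative reals and $a_+$ for $\max\{a,0\}$.
Inequalities between functions, including strict ones, are required at every argument.
A {\em directed metric} on $V$ is a function $d: V \times V \to \RR_+$
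with $d(x,x) = 0$ and $d(x,z) \leq d(x,y) + d(y,z)$ for all $x,y,z \in V$.
Its {\em transpose} is $d^{\top}(x,y) = d(y,x)$.
An {\em isometric embedding} is a map preserving the distance of every ordered pair.
A {\em cycle} is a cyclic sequence $C = (x_1,\ldots,x_m)$ in $V$, with repetitions allowed.
For $f: V \times V \to \RR$ we put $f(C) = \sum_{i=1}^m f(x_i,x_{i+1})$, where $x_{m+1} = x_1$.
Adding a {\em potential difference} $h(x) - h(y)$ to $f(x,y)$
affects neither $f(C)$ nor the triangle inequality.

\section{Tight spans and tropical polytopes}\label{sec:tightspans}

Let $\mu$ be a directed metric on a nonempty finite set $S$.
In this section $s,t,u$ range over $S$.
An {\em extension} of $\mu$ is a directed metric $d$
on a possibly infinite set $V \supseteq S$ that equals $\mu$ on $S \times S$.
It is {\em tight} if every extension $d'$ on $V$ with $d' \leq d$ equals $d$.
It is {\em cyclically tight} if every extension $d'$ on $V$
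with $d'(C) \leq d(C)$ for all cycles $C$ satisfies $d'(C) = d(C)$ for all cycles $C$.

We keep the notation of \cite{HK}.
Let $S^{cr}$ be the disjoint union of two copies
$S^c = \{s^c \mid s \in S\}$ and $S^r = \{s^r \mid s \in S\}$ of $S$,
and write $p = (p^c,p^r)$ for $p \in \RR^{S^{cr}}$. Put
\[
\Pi_\mu = \{ p \in \RR^{S^{cr}} \mid p(s^c) + p(t^r) \geq \mu(s,t) \mbox{ for all } s,t \},
\qquad P_\mu = \Pi_\mu \cap \RR_+^{S^{cr}}.
\]
Let $T_\mu$ and $Q_\mu$ be the sets of pointwise minimal elements of $P_\mu$ and of $\Pi_\mu$,
respectively, and let $Q^+_\mu = Q_\mu \cap \RR_+^{S^{cr}}$.
These sets carry the directed metric
\begin{equation}\label{eqn:D}
D_\infty(p,q) = \max \{ 0,\ D^c(p,q),\ D^r(p,q) \},
\end{equation}
where
\[
D^c(p,q) = \max_s \{ q(s^c) - p(s^c) \}, \qquad
D^r(p,q) = \max_t \{ p(t^r) - q(t^r) \}.
\]
A set $R \subseteq \RR^{S^{cr}}$ is {\em balanced}
if neither $p^c < q^c$ nor $p^r < q^r$ holds for any $p,q \in R$.
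Equivalently, $D^c$ and $D^r$ are nonnegative on $R \times R$.
For an extension $d$ on $V$ and $x \in V$, define $d_x \in \RR_+^{S^{cr}}$ by
\[
d_x(s^c) = d(s,x), \qquad d_x(s^r) = d(x,s).
\]
The vector $d_s$ depends only on $\mu$, and is denoted by $\mu_s$.

The two classes of extensions differ only by a truncation.
To treat them together, we set
\[
\br{a} = \begin{cases}
a_+ & \mbox{in the {\em tight case}}, \\
a   & \mbox{in the {\em cyclic case}}.
\end{cases}
\]
Section~\ref{subsec:basic} expresses minimality by equations,
Section~\ref{subsec:competitors} constructs the competitors,
and Section~\ref{subsec:extension} proves the embedding theorem.

\subsection{Basic properties}\label{subsec:basic}

The following is a form of \cite[Lemmas 2.1 and 2.2]{HK}; see also \cite{KKO,Willerton}.
We include its proof.

\begin{Lem}\label{lem:basic}
Let $M = T_\mu$ in the tight case and $M = Q_\mu$ in the cyclic case.
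\begin{itemize}
\item[{\rm (1)}] A point $p \in \RR^{S^{cr}}$ lies in $M$ if and only if
\begin{equation}\label{eqn:minimal}
\begin{aligned}
p(s^c) &= \br{ \max_t \{ \mu(s,t) - p(t^r) \} } && (s \in S), \\
p(t^r) &= \br{ \max_s \{ \mu(s,t) - p(s^c) \} } && (t \in S).
\end{aligned}
\end{equation}
\item[{\rm (2)}] Let $p,q \in M$, with $\{p,q\}$ balanced in the cyclic case. Then
\begin{equation}\label{eqn:distance}
D_\infty(p,q) = \br{ \max_{s,t} \{ \mu(s,t) - p(s^c) - q(t^r) \} }.
\end{equation}
\end{itemize}
\end{Lem}

\begin{proof}
(1). With $\geq$ in place of $=$, the system (\ref{eqn:minimal}) defines
$P_\mu$ in the tight case and $\Pi_\mu$ in the cyclic case.
This polyhedron is closed upward, so a point of it is minimal
exactly when no single coordinate can be lowered.
The right-hand sides of (\ref{eqn:minimal}) are the least values
to which the single coordinates can be lowered.

(2). In the tight case we have $p,q \geq 0$, and $(a_+ - b)_+ = (a-b)_+$ for $b \geq 0$.
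So in either case, substituting (\ref{eqn:minimal}) for $q(s^c)$
turns $\br{D^c(p,q)}$ into the right-hand side of (\ref{eqn:distance}).
Substituting for $p(t^r)$ does the same to $\br{D^r(p,q)}$.
This common value is nonnegative, by truncation or by balancedness.
Hence it equals $D_\infty(p,q)$ by (\ref{eqn:D}).
\end{proof}

\subsection{Two competitors}\label{subsec:competitors}

For an extension $d$ on $V$ and $x,y \in V$, put
\begin{align*}
d^c(x,y) &= D^c(d_x,d_y) = \max_s \{ d(s,y) - d(s,x) \}, \\
d^r(x,y) &= D^r(d_x,d_y) = \max_t \{ d(x,t) - d(y,t) \}.
\end{align*}
The next lemma takes the place of the three retraction lemmas.

\begin{Lem}\label{lem:competitors}
\begin{itemize}
\item[{\rm (1)}] If $d$ is tight, then $d = (d^c)_+ = (d^r)_+$.
\item[{\rm (2)}] If $d$ is cyclically tight, then $d = d^c = d^r$.
\end{itemize}
\end{Lem}

\begin{proof}
Transposing $\mu$ and $d$ preserves both kinds of tightness,
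and $(d^{\top})^c = (d^r)^{\top}$. So it is enough to treat $d^c$.
As a maximum of potential differences, $d^c$ vanishes on the diagonal
and satisfies the triangle inequality.
The triangle inequality for $d$ gives $d^c \leq d$.
Equality holds at $(x,y)$ when $x \in S$, by the term $s = x$.
In particular $d^c = \mu$ on $S \times S$.

(1). The function $(d^c)_+$ is an extension and is at most $d$. Hence it equals $d$.

(2). Put
\[
h(x) = \min_s d(s,x), \qquad d'(x,y) = d^c(x,y) + h(x) - h(y).
\]
Minimizing $d(s,y) \leq d(s,x) + d^c(x,y)$ over $s$ shows that $d' \geq 0$.
Since $h$ vanishes on $S$, the function $d'$ is an extension.
It satisfies $d'(C) = d^c(C) \leq d(C)$ for every cycle $C$,
and cyclic tightness forces equality.
For $C = (x,y)$, this and $d^c \leq d$ give $d^c(x,y) = d(x,y)$.
\end{proof}

\subsection{Tight extensions and cyclically tight extensions}\label{subsec:extension}

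We can now prove the embedding theorem.

\begin{Thm}[{Hirai and Koichi~\cite[Theorem 2.12]{HK}}]\label{thm:extension}
Let $d$ be an extension of $\mu$ on $V$.
\begin{itemize}
\item[{\rm (1)}] For $d$ to be tight, it is necessary and sufficient that
some isometric embedding $\rho: V \to T_\mu$ sends each $s \in S$ to $\mu_s$.
\item[{\rm (2)}] For $d$ to be cyclically tight, it is necessary and sufficient that
some isometric embedding $\rho: V \to Q^+_\mu$ with balanced image sends each $s \in S$ to $\mu_s$.
\end{itemize}
In both cases the only possible embedding is $\rho(x) = d_x$.
\end{Thm}

\begin{proof}
In each of the two cases, we prove that the following are equivalent:
\begin{itemize}
\item[(a)] $d$ is tight (in the cyclic case, cyclically tight).
\item[(b)] $d = \br{d^c} = \br{d^r}$.
\item[(c)] There is an embedding $\rho$ as in (1) (in the cyclic case, as in (2)).
\item[(d)] $d(x,y) = \br{ \max_{s,t} \{ \mu(s,t) - d(s,x) - d(y,t) \} }$ for all $x,y \in V$.
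\end{itemize}

(a) $\Rightarrow$ (b) is Lemma~\ref{lem:competitors}.

(b) $\Rightarrow$ (c).
The equations $d(s,x) = \br{d^r(s,x)}$ and $d(x,t) = \br{d^c(x,t)}$
are precisely (\ref{eqn:minimal}) for $p = d_x$.
So the nonnegative vector $d_x$ lies in $T_\mu$ in the tight case,
and in $Q^+_\mu$ in the cyclic case.
The map $x \mapsto d_x$ sends $s$ to $\mu_s$, and is isometric because
\[
D_\infty(d_x,d_y) = \max \{ 0,\ d^c(x,y),\ d^r(x,y) \} = d(x,y).
\]
In the cyclic case its image is balanced, because $d^c = d^r = d \geq 0$.

(c) $\Rightarrow$ (d).
Let $p = \rho(x)$.
The triangle inequality gives $\max_u \{ \mu(u,t) - \mu(u,s) \} = \mu(s,t)$,
the maximum being attained at $u = s$.
So by (\ref{eqn:distance}) and (\ref{eqn:minimal}),
\begin{align*}
d(s,x) = D_\infty(\mu_s,p)
&= \br{ \max_{u,t} \{ \mu(u,t) - \mu(u,s) - p(t^r) \} } \\
&= \br{ \max_t \{ \mu(s,t) - p(t^r) \} } = p(s^c).
\end{align*}
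Symmetrically, $d(x,s) = p(s^r)$.
Thus $\rho(x) = d_x$, which is the last assertion of the theorem.
Now (d) is (\ref{eqn:distance}) for the pair $d_x, d_y$.

(d) $\Rightarrow$ (a).
Let $d'$ be any extension on $V$, and put $f = d - d'$.
Since $\mu(s,t) \leq d'(s,x) + d'(x,y) + d'(y,t)$, we have
\begin{equation}\label{eqn:compare}
\mu(s,t) - d(s,x) - d(y,t) \leq d'(x,y) - f(s,x) - f(y,t).
\end{equation}
In the tight case, suppose $f \geq 0$.
Then (d), (\ref{eqn:compare}) and $d' \geq 0$ give $d \leq d'$. So $d$ is tight.

In the cyclic case, suppose $f(C) \geq 0$ for all cycles $C$, and put $g(x) = \min_s f(s,x)$.
As $f(t,s) = 0$, the cycle $(s,y,t)$ gives $-f(y,t) \leq f(s,y)$ for every $s$.
Hence $-f(y,t) \leq g(y)$, and (d) and (\ref{eqn:compare}) give
\[
d(x,y) \leq d'(x,y) - g(x) + g(y).
\]
Summing along any cycle $C$ yields $d(C) \leq d'(C)$. So $d$ is cyclically tight.
\end{proof}

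\begin{Rem}
Call $(x,y)$ {\em saturated} if $d(s,x) + d(x,y) + d(y,t) = \mu(s,t)$ for some $s,t$.
By (d), an extension is tight exactly when all pairs with $d(x,y) > 0$ are saturated,
and cyclically tight exactly when all pairs are saturated.
\end{Rem}

\begin{Rem}
The proof never uses that a maximum or minimum over $S$ is attained.
It therefore applies to infinite $S$, with suprema and infima,
if balancedness is defined by $D^c, D^r \geq 0$.
The auxiliary functions stay finite:
$-d^{\top} \leq d^c \leq d$, $h \geq 0$, and $g(y) \geq -f(y,t)$.
\end{Rem}

\section{Combinatorial characterizations of directed tree metrics}\label{sec:tree}

Place the elements of the finite set $S$ at vertices, not necessarily distinct,
of a tree with positive edge lengths.
The path lengths between them form a {\em tree metric}.
The classical tree metric theorem~\cite{Buneman}, \cite[Chapter 7]{SS} states that
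a symmetric metric $\sigma$ (zero distances allowed) is a tree metric
if and only if it satisfies the {\em four point condition}
\[
\sigma(x,y) + \sigma(z,w) \leq \max \{ \sigma(x,z) + \sigma(y,w),\ \sigma(x,w) + \sigma(y,z) \}
\quad (x,y,z,w \in S).
\]
This is the only outside result used below.

If the edges are oriented, and the distance from $x$ to $y$ counts only
the edges of the path that point toward $y$, we obtain a {\em directed tree metric}.
Two directed metrics are {\em congruent} if they give each cycle the same length.
The {\em tropical rank} of $-\mu$ is at most $2$ if,
for all $x_1,x_2,x_3 \in S$ (the rows) and $y_1,y_2,y_3 \in S$ (the columns),
at least two permutations $\pi$ maximize the weight $\sum_i \mu(x_i,y_{\pi(i)})$.
Repeated rows or columns may be allowed here, since they always produce a tie.
The condition is unaffected by adding a potential difference to $\mu$.

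\begin{Thm}[{Hirai and Koichi~\cite[Corollary 3.3]{HK}}]\label{thm:tree}
Let $\mu$ be a directed metric on $S$, and let $\sigma = (\mu + \mu^{\top})/2$.
The following are equivalent:
\begin{itemize}
\item[{\rm (a)}] $\mu$ is a directed tree metric.
\item[{\rm (b)}] Some tree metric is congruent to $\mu$.
\item[{\rm (c)}] $\sigma$ satisfies the four point condition,
and $\mu(C) = \mu^{\top}(C)$ for every cycle $C = (x,y,z)$.
\item[{\rm (d)}] $-\mu$ has tropical rank at most $2$.
\end{itemize}
\end{Thm}

The equivalence of (b) and (d) for symmetric $\mu$ is in \cite[Theorem 28]{DS},
and our use of $3 \times 3$ submatrices is in the spirit of \cite[Section 5]{DS}.
Realizations by directed trees go back to Patrinos and Hakimi~\cite{PH}.

\begin{proof}
We begin with an observation.
Suppose that $\mu(C) = \mu^{\top}(C)$ for all cycles $C = (x,y,z)$.
Fix $o \in S$ and put $\alpha(x) = (\mu(o,x) - \mu(x,o))/2$.
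The cycle $(o,x,y)$ then gives
\begin{equation}\label{eqn:potential}
\mu(x,y) = \sigma(x,y) + \alpha(y) - \alpha(x) \quad (x,y \in S).
\end{equation}

(a) $\Rightarrow$ (b).
A closed walk in a tree crosses each edge equally often in both directions.
So forgetting the orientations and halving the lengths gives a tree metric congruent to $\mu$.

(b) $\Rightarrow$ (d).
The cycles $(x,y)$ show that the tree metric is $\sigma$.
Its symmetry gives $\mu(C) = \mu^{\top}(C)$ for all $C$.
So (\ref{eqn:potential}) holds, and it suffices to prove (d) for $\sigma$.
Let $m$ be the median of $x_1,x_2,x_3$ in the tree, and let $\ell_{ij}$ be
the length of the common part of the paths from $m$ to $x_i$ and to $y_j$. Then
\[
\sigma(x_i,y_j) = \sigma(x_i,m) + \sigma(m,y_j) - 2\ell_{ij},
\]
so we are minimizing $\sum_i \ell_{i\pi(i)}$.
The paths from $m$ to $x_1,x_2,x_3$ are edge-disjoint.
Hence we can mark one entry in each column of $(\ell_{ij})$
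so that all unmarked entries are zero.
If the marks lie in one row, the other two rows are equal, which produces a tie.
Otherwise two permutations avoid all marks, and both attain the minimum $0$.

(d) $\Rightarrow$ (c).
Take $x,y,z$ as both rows and columns, and let $C = (x,y,z)$.
The two cyclic permutations have weights $\mu(C)$ and $\mu^{\top}(C)$.
By the triangle inequality, each of these is at least the weight of each of the other four.
So (d) forces $\mu(C) = \mu^{\top}(C)$, and by (\ref{eqn:potential}) $\sigma$ also satisfies (d).

Abbreviate $\sigma(x,y)$ to $xy$, and let $N = \max \{ xz + yw,\ xw + yz \}$.
For rows $x,y,z$ and columns $y,x,w$, the identity has weight $2\,xy + zw$.
The other five weights are
\[
xy + xz + yw, \quad xy + xw + yz, \quad zw, \quad xz + xw, \quad yz + yw,
\]
and each is at most $xy + N$ by the triangle inequality.
As the identity is not the unique maximizer, $xy + zw \leq N$.

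(c) $\Rightarrow$ (a).
Realize $\sigma$ by a tree, and write $\sigma$ also for the distance between its vertices.
By (\ref{eqn:potential}) and $\mu \geq 0$, the function $\alpha$ is $1$-Lipschitz on $S$.
McShane's formula $\alpha(v) = \min_{x \in S} \{ \alpha(x) + \sigma(x,v) \}$~\cite{McShane}
extends it to a $1$-Lipschitz function on all vertices.
Replace each edge $vw$ by two edges $v \to e \leftarrow w$, where $e$ is a new vertex,
of nonnegative lengths
\[
\sigma(v,w) + \alpha(w) - \alpha(v) \quad \mbox{and} \quad \sigma(v,w) + \alpha(v) - \alpha(w),
\]
respectively. The directed distance from $x$ to $y$ telescopes to (\ref{eqn:potential}).
Contracting the edges of length zero gives the required oriented tree.
\end{proof}

\end{document}
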